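\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\MB}{\mathcal M^B}
\newcommand{\E}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbb H^3}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PSL}{\mathrm{PSL}_2(\mathbb C)}
\DeclareMathOperator{\Int}{int}

\theoremstyle{definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{ese}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{A short proof of hyperbolization for infinite-type 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract:} Let $M$ be an open 3-manifold exhausted by compact hyperbolizable submanifolds whose boundary components are incompressible and of bounded genus. Cremaschi proved that $M$ is hyperbolizable exactly when its maximal bordification has no doubly peripheral annulus. We give a short proof, in which the bordification is read off from the action of $\pi_1(M)$ on the tree dual to the exhaustion.\par}

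\section*{Introduction}

All our 3-manifolds are connected, orientable and irreducible. We call one \emph{hyperbolizable} if its interior carries a complete hyperbolic metric. When the fundamental group is finitely generated, the Geometrization and Tameness Theorems decide which manifolds have this property. Much less is known for the remaining manifolds, those of \emph{infinite type}. There is however a complete answer for the class $\MB$ of open manifolds $M$ having a compact exhaustion $M_1\subset M_2\subset\cdots$ in which:
\begin{enumerate}
\item[(i)] every $M_n$ is hyperbolizable;
\item[(ii)] every $\partial M_n$ is incompressible in $M$;
\item[(iii)] the components of all the $\partial M_n$ have genus at most some $g=g(M)$.
\end{enumerate}
Souto and Stover \cite{SS} showed that $M$ is hyperbolizable when the regions between consecutive boundaries are acylindrical. Cremaschi found non-hyperbolizable members of $\MB$ \cite{C18,C20}, answering a question of Agol, and he identified the obstruction in \cite{C19}. To state his theorem we recall how he attaches a boundary to $M$.

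A \emph{product} is a properly embedded $\pi_1$-injective submanifold $F\times[0,\infty)$ of $M$, with $F$ a compact connected surface and $\chi(F)\le0$. A \emph{subproduct} of it is a product properly isotopic to $F'\times[0,\infty)$ for a subsurface $F'\subset F$. A \emph{maximal product} is a locally finite family of disjoint products, none a subproduct of another, such that every product can be properly isotoped into a member of the family. Adding $\Int(F)\times\{\infty\}$ to each member gives a \emph{maximal bordification} $\overline M$. A $\pi_1$-injective map of an annulus $(A,\partial A)\to(\overline M,\partial\overline M)$ is \emph{doubly peripheral} if it is not homotopic, as a map of pairs, into $\partial\overline M$, and both of its boundary curves are peripheral in $\partial\overline M$.

\begin{mainthm}[Cremaschi \cite{C19}]\label{main}
Let $M\in\MB$ and let $\overline M$ be a maximal bordification of $M$. Then $M$ is hyperbolizable if and only if $\overline M$ contains no doubly peripheral annulus.
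\end{mainthm}

We give a short proof of this theorem that uses no result of \cite{C19}. It takes place in the tree $T$ dual to the lifts of the surfaces $\partial M_n$. Let $\E$ be the set of ends of $T$ represented by a ray that some non-trivial element fixes pointwise. The stabilizer of $\xi\in\E$ turns out to be the group of a compact surface, so it makes sense for an element to be \emph{peripheral at $\xi$}. Theorem \ref{main} is the combination of the following two statements.

\begin{mainthm}\label{tree}
A manifold $M\in\MB$ is hyperbolizable if and only if
\begin{equation}\tag{$*$}\label{star}
\text{no element of $\pi_1(M)$ is peripheral at two distinct ends in $\E$.}
\end{equation}
\end{mainthm}

\begin{mainthm}\label{dictionary}
A manifold $M\in\MB$ has a maximal bordification $\overline M$ if and only if $\E$ is countable, and this is the case when \eqref{star} holds. Any such $\overline M$ contains a doubly peripheral annulus if and only if \eqref{star} fails.
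\end{mainthm}

\step{Detailed overview of the paper:} Section \ref{background} lists the classical results that we use. Section \ref{basic} contains the observation that drives the proof: if two elements have crossing axes on a surface, then their fixed sets in $T$ cannot branch apart. In Section \ref{topology} we deduce Theorem \ref{dictionary}, and we use \eqref{star} to make the $M_n$ into pared manifolds whose characteristic submanifolds leave every compact set. Section \ref{geometry} proves Theorem \ref{tree}.

\step{Relation to earlier work:} Our proof of sufficiency follows the outline of \cite{SS}: take a limit of representations, then apply Johannson's theorem and least area surfaces. The use of a pared structure that is eventually acylindrical comes from \cite{C19}, and the use of surfaces of bounded area as an obstruction comes from \cite{C18}. Chains of subsurfaces that carry long homotopies are a familiar tool, see \cite{BCSZ,DeB}.

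The saving comes from working in $T$. The proof in \cite{C19} develops a characteristic submanifold theory for the non-compact manifold $\overline M$, treats four types of doubly peripheral annuli, and builds a proper homotopy equivalence with the help of the Tameness Theorem. We need none of these. Necessity reduces to the fact that a horoball modulo a cyclic group has one end. In the proof of sufficiency we pinch whole pants decompositions, so that the boundary at infinity is described by round half-spaces.

\section{Background and conventions}\label{background}

\subsection{Notation and conventions}\label{conventions}
Fix $M\in\MB$, and put $G=\pi_1(M)$ and $G_n=\pi_1(M_n)$. We write $\N=\{0,1,2,\dots\}$. Adding to each $M_n$ its compact complementary components preserves (i)--(iii), so we assume that there are none. If infinitely many $M_n$ are balls or $I$-bundles over closed surfaces, then $M$ is the interior of one of them, there are no peripheral curves, and the theorems are trivial. So we assume that no $M_n$ is of this kind. Then $G_n$ is freely indecomposable and does not embed in a surface group \cite[Theorem 10.6]{He}, and no two components of $\partial M_n$ are parallel in $M$.

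Each $G_n$ is a torsion-free Kleinian group. Hence the centralizer of a non-trivial element of $G$ is abelian and malnormal. In particular, an element that normalizes a cyclic subgroup centralizes it.

A torus of $\partial M_n$ is boundary parallel in every later $M_m$, so it bounds a \emph{toral end} $\mathbb T^2\times[0,\infty)$. Every $\Z^2$ in $G$ is conjugate into a toral end. Let $S_n$ be the union of the other components of $\partial M_n$, and let $\cS=\bigcup_n S_n$. The \emph{gaps} are the compact manifolds obtained by cutting $M$ along $\cS$ and truncating the toral ends.

\subsection{Some surface topology}
Let $S$ be a closed hyperbolic surface. Subsurfaces of $S$ are compact, connected, $\pi_1$-injective and not disks. A \emph{subsurface group} is the stabilizer in $\pi_1(S)$ of a lift of a subsurface to $\mathbb H^2$. Two elements \emph{cross} if their axes meet transversally, and two subsurfaces \emph{overlap} if they carry crossing elements. We use the following standard facts, which one sees by taking geodesic representatives.
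\begin{enumerate}
\item[(S1)] Subsurface groups are closed under taking roots. If $A$ and $B$ are subsurface groups, then $A\cap B$ is trivial or a subsurface group, and $A\cap hBh^{-1}\ne1$ for only finitely many double cosets $AhB$.
\item[(S2)] The length of a strictly increasing chain of subsurface groups is bounded in terms of the genus of $S$.
\item[(S3)] A family of pairwise non-isotopic, non-overlapping subsurfaces is finite. It can be realized disjointly, uniquely up to ambient isotopy.
\item[(S4)] Every non-abelian subgroup contains two crossing elements. Crossing elements cannot preserve disjoint path-connected sets. A non-trivial element of a subsurface group is peripheral in the subsurface if and only if it crosses no element of that group.
\end{enumerate}

\subsection{Some 3-manifold topology}

\begin{thm}[Waldhausen {\cite[3.1, 5.3--5.5, 7.1]{Wa}}]\label{wald}\
\begin{enumerate}
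\item[(a)] A connected incompressible surface in $F\times I$ that misses $F\times\partial I$ and is not a disk is isotopic to a level surface, or is an annulus parallel into $\partial F\times I$.
\item[(b)] Let $Y$ have incompressible, possibly empty, boundary. An incompressible annulus that is homotopic into $\partial Y$ rel boundary is boundary parallel. Two systems of disjoint incompressible annuli that are homotopic rel boundary are ambient isotopic rel $\partial Y$. So are two homotopic systems of disjoint, pairwise non-parallel, closed incompressible surfaces.
\item[(c)] If moreover $Y$ is compact, has boundary and is not an $I$-bundle, then a homeomorphism of $Y$ homotopic to the identity is isotopic to it.
\end{enumerate}
\end{thm}

\begin{thm}[Jaco--Shalen \cite{JS}, Johannson \cite{Jo}]\label{jsj}
A gap $Y$ has a characteristic submanifold. Its components are $I$-bundles over surfaces with $\chi<0$, fibred solid tori, and fibred thickened tori containing a torus of $\partial Y$. Every essential embedded annulus is isotopic to a vertical annulus in one of them.

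Let $e\neq e'$ be boundary planes of the universal cover of $Y$ that lie over $\cS$, and suppose that their stabilizers have non-trivial intersection $H$. Then some lift $\tilde V$ of a component meets both planes, and $H$ is the stabilizer of each of the connected sets $\tilde V\cap e$ and $\tilde V\cap e'$.
\end{thm}

The second paragraph is the enclosing theorem, applied to the singular products $F\times I$ with $\pi_1(F)\le H$ that join the two planes.

\begin{thm}[Freedman--Hass--Scott \cite{FHS}]\label{fhs}
Let $f$ be a map from a closed orientable surface, possibly disconnected but without spheres, to a 3-manifold. If $f$ is homotopic to an incompressible embedding, then it is homotopic to an embedding into any given neighbourhood of its image.
\end{thm}

This is the usual consequence of \cite[Theorems 5.1 and 6.2]{FHS}: one works in a large compact submanifold, with a metric so large outside the neighbourhood that least area surfaces cannot leave it.

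\subsection{Some hyperbolic geometry}
A \emph{pared manifold} $(Y,A)$ is a compact 3-manifold $Y$ with a union $A\subset\partial Y$ of disjoint incompressible annuli and tori, satisfying two conditions. Every non-cyclic abelian subgroup of $\pi_1(Y)$ is conjugate into $A$, and every $\pi_1$-injective map of an annulus with boundary in $A$ is homotopic into $A$ as a map of pairs. Let $D(Y,A)$ be the set of discrete faithful representations $\pi_1(Y)\to\PSL$ that are parabolic on $A$.

Suppose that $\partial Y$ is non-empty and incompressible and that $\pi_1(Y)$ is non-abelian. The characteristic submanifold of $(Y,A)$ is a union of $I$-bundles, solid tori and thickened tori. Its frontier consists of boundary parallel tori and of incompressible annuli disjoint from $A$, see \cite[Chapter 5]{CM}.

\begin{thm}\label{pared}
Let $(Y,A)$ be as above, and let $X\subset Y$ be a compact connected submanifold disjoint from the characteristic submanifold.
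\begin{enumerate}
\item[(a)] (Thurston, see \cite{Mo}.) Some $\rho\in D(Y,A)$ is geometrically finite and is induced by a homeomorphism $Y\setminus A\cong(\bH\cup\Omega)/\rho(\pi_1Y)$, where $\Omega$ is the domain of discontinuity.
\item[(b)] (Thurston \cite[Theorem 0.1]{Th3}, see also \cite[Theorem 2.7]{BBCM}.) The restrictions to $\pi_1(X)$ of the elements of $D(Y,A)$ are bounded up to conjugation.\footnote{This is the first assertion of Thurston's theorem. The second assertion, to which Ohshika \cite{Oh} gave a counterexample, is not used.}
\item[(c)] (Johannson \cite[Theorem 24.2]{Jo}, see also \cite[Theorem 2.11.1]{CM}.) The restriction to $X$ of a homotopy equivalence of pared manifolds $(Y,A)\to(Y',A')$ is homotopic to an embedding.
\end{enumerate}
\end{thm}

Finally we need two facts about pleated surfaces, see \cite[Chapter 8]{Th} and \cite{CEG}.

\begin{lem}\label{pleated}\
\begin{enumerate}
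\item[(a)] Let $R$ be a compact orientable surface with $\chi(R)<0$, and let $\pi_1(R)\to\PSL$ be discrete and faithful. Then $R$ has a hyperbolic metric of finite area that admits an equivariant 1-Lipschitz map $\tilde R\to\bH$. In this metric the parabolic boundary curves become cusps, and the others are geodesics whose lengths are their translation lengths.
\item[(b)] Let $y$ be a point of such a surface through which there is no essential loop shorter than $\epsilon$. Then the loops at $y$ of length at most $L$ generate a non-abelian group, where $L$ depends only on $\epsilon$ and on upper bounds for $|\chi(R)|$ and the boundary length.
\end{enumerate}
\end{lem}

Part (b) holds because the component of the thick part containing $y$ has bounded diameter and non-abelian fundamental group.

\section{Basic results and an example}\label{basic}

Let $T$ be the tree dual to the preimage of $\cS$ in the universal cover of $M$. We identify an edge $e$ with the corresponding plane, so that its stabilizer $G_e$ is a closed surface group of genus at most $g$. Paths, rays and lines in $T$ are always geodesic, and we list them by their edges. An element is \emph{elliptic} if it fixes a vertex. Note that
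\begin{equation}\label{elliptic}
\text{an element commuting with a non-trivial elliptic element is elliptic.}
\end{equation}
Indeed, the two elements generate either $\Z$, in which case they have a common power, or $\Z^2$, which is conjugate into a toral end.

\begin{lem}\label{cross}
Let $G_\sigma$ denote the pointwise stabilizer of a path $\sigma$ in $T$.
\begin{enumerate}
\item[(i)] If $G_\sigma\ne1$, it is a subsurface group of $G_e$ for every edge $e$ of $\sigma$. If two of its elements cross in one of these planes, they cross in all of them.
\item[(ii)] Suppose that $\sigma$ and $\sigma'$ begin with the same oriented edge, and that an element of $G_\sigma$ crosses an element of $G_{\sigma'}$ there. Then one of the two paths contains the other.
\item[(iii)] The fixed set of a non-abelian subgroup of $G$ has no branch point. No closed surface group of genus at least two fixes a line pointwise.
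\end{enumerate}
\end{lem}

\begin{proof}
Let $e,e'$ be adjacent edges with $G_e\cap G_{e'}\neq1$, and take $\tilde V$ from Theorem \ref{jsj}. Either $G_e\cap G_{e'}$ is the group of an annulus in both planes, or $V$ is an $I$-bundle, whose fibres give an equivariant homeomorphism from $\tilde V\cap e$ to $\tilde V\cap e'$. In both cases a subgroup of $G_e\cap G_{e'}$ is a subsurface group in $e$ if and only if it is one in $e'$, and the same goes for crossing. With (S1), this proves (i) by induction on the length of $\sigma$. Infinite paths are covered by (S2).

In (ii), let $e$ be the common edge and let $\tilde V,\tilde V'$ correspond to the first steps of the two paths. By (S4) the sets $\tilde V\cap e$ and $\tilde V'\cap e$ meet, so $\tilde V=\tilde V'$. The stabilizer of $\tilde V\cap e$ is not cyclic, so $V$ is an $I$-bundle and $\tilde V$ meets only two planes. Thus the paths have the same second edge. The two elements still cross there, and we can repeat the argument.

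The first part of (iii) follows from (ii) and (S4). If a closed surface group fixed a line, every gap along the line would be an $I$-bundle over a closed surface. Its vertices would have valence two, so the line would be all of $T$, and $M_1$ would be an $I$-bundle.
\end{proof}

Recall that $\E$ is the set of ends of rays with non-trivial pointwise stabilizer. Write $G_\xi$ for the stabilizer of $\xi\in\E$.

\begin{lem}\label{rays}
Every $\xi\in\E$ is represented by a ray $e_0,e_1,\dots$ such that:
\begin{enumerate}
\item[(i)] $G_\xi$ fixes the ray pointwise, and for each $m$ we have $G_{e_m}\cap G_{e_k}=G_\xi$ for all large $k$;
\item[(ii)] only finitely many $e_k$ lie over any one component of $\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
Start with a ray whose pointwise stabilizer is non-trivial, and put $H_m=\bigcap_{k\ge m}G_{e_k}$. By Lemma \ref{cross}(i) and (S2), the descending chain $G_{e_m}\cap G_{e_k}$ equals $H_m$ for large $k$. Moreover $H_0\le\dots\le H_k$ is a chain of subsurface groups of $G_{e_k}$. The genus is bounded, so after discarding finitely many edges all the $H_m$ equal one group $H$. Let $\Sigma_k\subset\cS$ be the subsurface that carries $H$ in $e_k$.

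Suppose that (ii) fails. Then infinitely many $e_k$ pass over one surface in the same direction, and by (S3) two of the corresponding $\Sigma_k$ are isotopic or overlap. So some $h\in G$ takes $e_k$ to $e_l$ as oriented edges, with $k<l$, and $hHh^{-1}$ either equals $H$ or contains an element crossing an element of $H$. In the second case $h$ shifts a subray into itself, by Lemma \ref{cross}(ii), so again $hHh^{-1}=H$.

Thus $h$ translates along a line that $H$ fixes pointwise. By Lemma \ref{cross}(iii) the surface $\Sigma_k$ has boundary. Conjugation by $h$ preserves crossing, so it permutes the finitely many conjugacy classes of boundary subgroups of $H$. Hence some $ah^p$, with $a\in H$ and $p>0$, centralizes a boundary subgroup. But $ah^p$ is not elliptic, which contradicts \eqref{elliptic}.

This proves (ii). By (ii) no element shifts a subray, so $G_\xi=H$.
\end{proof}

\begin{defin}
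A ray as in Lemma \ref{rays} is \emph{good}, and the subsurfaces $\Sigma_k\subset\cS$ that carry $G_\xi$ are its \emph{slices}. A non-trivial $\gamma\in G_\xi$ is \emph{peripheral at $\xi$} if it crosses no element of $G_\xi$, that is, if it is peripheral in the slices.
\end{defin}

\begin{ese}\label{cantor}
Let $W$ be an acylindrical hyperbolizable manifold bounded by an incompressible surface of genus two, and let $c\subset\partial W$ be an essential separating curve. As in \cite{C19}, attach three copies of $W$ to a solid torus, gluing neighbourhoods of $c$ to parallel longitudinal annuli. The result has three boundary components, each meeting the solid torus in an annulus, and all its essential annuli are homotopic into the solid torus. Glue copies of it along the trivalent tree, matching these annuli. In a finite connected union the solid tori form a single solid torus, so the union is atoroidal, and we obtain $M\in\MB$. The core of the solid tori is peripheral at uncountably many ends.
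\end{ese}

\section{Topological constructions}\label{topology}

\subsection{Maximal bordifications}
We first show that good rays eventually stay out of each other's way.

\begin{lem}\label{separate}
Let $r=(e_k)$ and $r'=(e'_l)$ be good rays to $\xi$ and $\xi'$, with vertices $v_k$ and $v'_l$. Let $C\le G_\xi$ and $C'\le G_{\xi'}$ be maximal cyclic subgroups. If $k$ is large, then $h\xi'=\xi$ for every $h\in G$ that satisfies, for some $l$, one of the following:
\begin{enumerate}
\item[(a)] $he'_l=e_k$, and an element of $hG_{\xi'}h^{-1}$ crosses an element of $G_\xi$ there;
\item[(b)] $hv'_l=v_k$ and $hC'h^{-1}=C$.
\end{enumerate}
If $r=r'$, it follows that $h\in G_\xi$ and $l=k$.
\end{lem}

\begin{proof}
In case (a) we apply Lemma \ref{cross}(ii). If $hr'$ and $r$ pass through $e_k$ in the same direction, they agree from there on. Otherwise $r$ retraces $hr'$ back to its start, so $e_{k+l}=he'_0$. Lemma \ref{rays}(ii) excludes this for large $k$.

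In case (b), suppose that there are counterexamples $h_i$ with $k\to\infty$. Replacing $r'$ by $h_1r'$, we may assume that $C'=C$, so that the $h_i$ lie in the centralizer $Z$ of $C$. It suffices to show that they lie in finitely many cosets of $C$. For then there are finitely many rays $h_ir'$, one of them shares infinitely many vertices with $r$, and so $h_i\xi'=\xi$ for some $i$.

We may assume that there is some $z\in Z\setminus C$. By (S1) we have $Z\cap G_e=C$ for every edge $e$ of either ray, so the fixed tree $T_z$ of $z$ contains none of these edges. It is non-empty by \eqref{elliptic}, and it is $Z$-invariant because $Z$ is abelian. Choose $e_m$ separating $T_z$ from $\xi$. For large $i$, the edge $h_i^{-1}e_m$ separates $T_z$ from a vertex of $r'$ and has the same distance from $T_z$ as $e_m$. At most two edges have these properties. So these $h_i$ lie in at most two cosets of $Z\cap G_{e_m}=C$.
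\end{proof}

\begin{defin}
A product $P=F\times[0,\infty)$ is a \emph{standard product for $\xi\in\E$} if $P\cap\cS=F\times\N$, and some lift of $P$ has stabilizer $G_\xi$ and passes in order through the planes of a good ray to $\xi$.
\end{defin}

\begin{prop}\label{exist}
Let $\xi_1,\xi_2,\dots$ be finitely or countably many ends in $\E$, lying in distinct $G$-orbits. Then they have standard products that are pairwise disjoint and form a locally finite family.
\end{prop}

\begin{proof}
Choose good rays $r_j$ to $\xi_j$ in turn. Shorten $r_j$ so that it lies outside $M_j$ and so that Lemma \ref{separate} applies to it for every $k$, with each of $r_1,\dots,r_j$ as $r'$. Here we take $C=G_\xi$ and $C'=G_{\xi'}$ whenever these groups are cyclic. The slices of all the rays then form a locally finite family, and no two of them overlap or are isotopic. Realize them disjointly by (S3).

Fix a gap $Y$. The rays pass through $Y$ finitely many times, and Theorem \ref{jsj} assigns to each passage a lift $\tilde V$ of a characteristic component $V$. We realize the passages by disjoint products inside these components.

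Suppose that $V$ is an $I$-bundle. Give its horizontal boundary a hyperbolic metric invariant under the bundle involution. The slices at the two ends of a passage are exchanged by the involution up to isotopy. Represent all these slices by thin annuli around geodesics or by slightly shrunken subsurfaces with geodesic boundary. They are then disjoint and exactly paired, and the fibres joining them form the required products.

Suppose that $V$ is a solid or thickened torus, used by a ray to $\xi$. Then $G_\xi$ is generated by the fibre. The stabilizer of $\tilde V$ centralizes $G_\xi$ and fixes a vertex of the ray, so it equals $G_\xi$ by Lemma \ref{separate}(b). By the same lemma no other passage uses $V$. So $V$ is a solid torus that meets $\partial Y$ in longitudinal annuli, and we join the two relevant ones by a thickened annulus.

By the uniqueness in (S3), an isotopy of $Y$ moves the ends of these products onto the chosen slices. The pieces in all the gaps now fit together to form the required family.
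\end{proof}

A lift of a proper ray of $M$ \emph{converges} to an end $\xi$ of $T$ if it eventually stays beyond each plane of a ray to $\xi$. This property is invariant under proper homotopy in $M$. A lift of a product converges to $\xi$ if its fibres do.

\begin{prop}\label{unique}
Let $Q=F\times[0,\infty)$ be a product that does not exit a toral end. Then a lift $\tilde Q$ converges to some $\xi\in\E$. Moreover $Q$ is the subproduct of any standard product for $\xi$ determined by the subgroup $\mathrm{Stab}(\tilde Q)\le G_\xi$.
\end{prop}

\begin{proof}
Note that truncating a product is a proper isotopy.

\step{Step 1:} After a proper isotopy, $Q\cap\cS=F\times\N$ and $\tilde Q$ passes in order through the planes of a ray.
\medskip

Ignore the finitely many $S_n$ with $F\times\{0\}\not\subset\Int M_n$, and make the others transverse to $\partial Q$. They cut $\partial F\times[0,\infty)$ into pieces. Suppose that a piece is a disk, or an incompressible annulus whose lift has both boundary lines in one plane. By irreducibility or Theorem \ref{wald}(b), it is parallel into some $S_n$ across a ball or a solid torus. Pushing $S_n$ across this region lowers the number of circles in $S_n\cap\partial Q$ and does not move the other surfaces.

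Repeat this move, always with $n$ as small as possible. Each $S_n$ moves finitely often, and it stays near the union of its original position with the part of $\partial Q$ above its lowest point of intersection. So the boundaries of the regions leave every compact set. The regions do too, since none of them can contain $M_1$. Hence the moves compose to an ambient isotopy, and we apply its inverse to $Q$.

No move is now possible. So, far enough out, $\partial Q$ meets $\cS$ in essential circles and the lifts of $\partial F\times[0,\infty)$ never backtrack in $T$. The far components of $Q\cap\cS$ are therefore incompressible in $Q$ and not parallel into $\partial F\times[0,\infty)$. By Theorem \ref{wald}(a) we can reparametrize $Q$ so that they are levels. Truncating $Q$ completes Step 1.

\step{Step 2:} Comparison with a standard product.
\medskip

The group $\mathrm{Stab}(\tilde Q)$ fixes the ray, so the end $\xi$ of the ray lies in $\E$. This group is a subsurface group contained in $G_\xi$. It therefore determines a sub-bundle $Q'$ of any given standard product for $\xi$. Truncate $Q$ and $Q'$ so that they follow the same ray, and so that no two of the surfaces $F\times\{k\}$ are isotopic in $\cS$. The latter is an issue only when $F$ is an annulus, and then Lemma \ref{separate}(b) applies.

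By (S3) we can arrange that $Q\cap\cS=Q'\cap\cS$, level by level. In each gap, corresponding vertical boundary annuli of $Q$ and $Q'$ now have lifts with the same boundary lines. (If $F$ is an annulus, its two sides correspond because $M$ is orientable.) So these annuli are homotopic rel boundary, and Theorem \ref{wald}(b) moves $Q$ onto $Q'$ in each gap, rel $\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dictionary}]
If $\E$ is countable, take the toral ends together with the products of Proposition \ref{exist}, one for each orbit in $\E$. By Proposition \ref{unique} they form a maximal product.

Conversely, suppose that a maximal product is given. Each toral end can be isotoped into a member. That member has a torus as its base and is a neighbourhood of the end, so no other member exits that end. Next, a standard product $P$ for $\xi\in\E$ can be isotoped into a member $Q$. A lift of $Q$ then converges to $\xi$ and is $G_\xi$-invariant, so $Q$ is properly isotopic to $P$ by Proposition \ref{unique}. Any other member with a lift converging to $\xi$ would be a subproduct of $P$, hence of $Q$. So, up to proper isotopy, the members are the toral ends and one standard product for each orbit in $\E$. In particular $\E$ is countable.

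It follows that the boundary planes of the universal cover of $\overline M$ that do not cover tori correspond bijectively and equivariantly to $\E$. The two meanings of ``peripheral'' agree under this correspondence. Since the cover and the planes are contractible, an essential annulus with core $\gamma$ amounts to a pair of distinct $\gamma$-invariant boundary planes. So there is a doubly peripheral annulus if and only if \eqref{star} fails.

Finally, assume \eqref{star}. A cyclic group is then the stabilizer of at most one end in $\E$. A non-abelian group is the stabilizer of at most two, by Lemma \ref{cross}(iii). The groups $G_\xi$ are finitely generated, so $\E$ is countable.
\end{proof}

\begin{rem}
In \cite{C19} products may also be disconnected or have a base of infinite type. Proposition \ref{unique} rules out such bases for $M\in\MB$, and the components of a maximal product of \cite{C19} form a maximal product in our sense. Example \ref{cantor} shows that the existence statement for $\overline M$ in \cite{C19} needs a countability proviso. Theorem \ref{tree} applies whether or not $\overline M$ exists.
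\end{rem}

\subsection{Acylindricity conditions}\label{acyl}
In this subsection we assume \eqref{star}. Fix products $P_j=F_j\times[0,\infty)$ as in Proposition \ref{exist}, one for each orbit in $\E$. We will choose a multicurve $c_j\subset F_j$. It is the core if $F_j$ is an annulus, and otherwise it is a pants decomposition containing $\partial F_j$. Say that a non-trivial $\gamma\in G_\xi$ is \emph{marked at $\xi$} if it represents a power of a curve of $c_j$ in the surface $F_j$ associated to $\xi$.

\begin{lem}\label{marking}
The $c_j$ can be chosen so that no element is marked at two distinct ends.
\end{lem}

\begin{proof}
For distinct $\xi,\eta\in\E$, the group $G_\xi\cap G_\eta$ is the pointwise stabilizer of the line joining them. By Lemma \ref{cross}(i), it is trivial or is the group of a subsurface of the surface $F_j$ associated to $\xi$. Call $\xi$ \emph{special} if, for some $\eta$, this subsurface is neither $F_j$ nor a peripheral annulus. The subsurface then has a boundary curve $b$ that is not peripheral in $F_j$. We choose $c_j$ so that all its interior curves cross $b$, by applying a high power of a pseudo-Anosov map to any pants decomposition. For the remaining orbits we choose $c_j$ arbitrarily.

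Suppose that $\gamma$ is marked at $\xi$ and at $\xi'\ne\xi$. By \eqref{star} we may assume that it is not peripheral at $\xi$. If $\xi$ were special then, after translating $\eta$ by an element of $G_\xi$, the element $\gamma$ would cross a boundary element of $G_\xi\cap G_\eta$. Lemma \ref{cross}(ii) would give $\xi'=\eta$. Then $\gamma\in G_\xi\cap G_\eta$, contradicting (S4).

So $\xi$ is not special. Since $\gamma\in G_\xi\cap G_{\xi'}$, this forces $G_\xi\le G_{\xi'}$. Hence $\gamma$ is not peripheral at $\xi'$ either, and by symmetry $G_\xi=G_{\xi'}$. By Lemma \ref{cross}(iii) this is not a closed surface group. So it has an element that is peripheral at both ends, contradicting \eqref{star}.
\end{proof}

By the lemma, the centralizer of an element marked at $\xi$ lies in $G_\xi$, and the curves of $\bigcup_jc_j$ generate pairwise non-conjugate maximal abelian subgroups of $G$.

Consider the finitely many $P_j$ with $F_j\times\{0\}\subset\Int M_n$. In each one, take the copy of $c_j$ in the first slice that lies on $\partial M_n$. Let $A_n\subset\partial M_n$ consist of annular neighbourhoods of these curves together with all the tori of $\partial M_n$. Maximal abelian subgroups are malnormal, so $(M_n,A_n)$ is a pared manifold. For $m\ge n$, each annulus of $A_n$ is homotopic in $M_m$, along its product, to an annulus of $A_m$.

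\begin{prop}\label{eventual}
For each $i$ and all large $n$, the characteristic submanifold of $(M_n,A_n)$ can be isotoped off $M_i$.
\end{prop}

\begin{proof}
Isotope its frontier annuli so that they meet $S_1\cup\dots\cup S_{n-1}$ in as few circles as possible, and push its frontier tori close to $\partial M_n$. By Theorem \ref{wald}(b), a lift of a frontier annulus then follows a path in $T$ without backtracking. If the annuli miss $S_i$, then $M_i$ misses the frontier. In that case we are done, because $G_i$ does not embed in the group of an $I$-bundle or of a solid or thickened torus.

Suppose instead that, for infinitely many $n$, a frontier annulus $B_n$ meets $S_i$. A lift of $B_n$ gives a path $\sigma_n$ that is fixed by the core $\gamma_n$ of $B_n$. This path contains an edge over $S_i$ and extends at least $n-i$ edges on either side of it. Its first and last edges are the only ones over $S_n$.

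\step{Claim:} After passing to a subsequence and changing lifts, the $\sigma_n$ converge to a line $\lambda$.
\medskip

In a given gap, only finitely many $G$-orbits of pairs of planes $(e,e')$ are joined by lifts of essential embedded annuli. This follows from Theorem \ref{jsj}: a lift of an $I$-bundle or of a solid torus meets finitely many planes, and a thickened torus contains finitely many isotopy classes of embedded vertical annuli.

Now let $\sigma$ be a path ending in $e$. Its continuations by such pairs have the form $he'$, with $h\in G_e$ and $e'$ in a finite list. Put $B=G_e\cap G_{e'}$. The continued path has non-trivial stabilizer only if $G_\sigma\cap hBh^{-1}\neq1$. By (S1) this leaves finitely many continuations up to the action of $G_\sigma$. By induction on $d$, the subpaths of the $\sigma_n$ of radius $d$ about the edge over $S_i$ fall into finitely many $G$-orbits. A diagonal argument proves the Claim.

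\medskip
By (S2), $G_\lambda$ is the stabilizer of a finite subpath of $\lambda$. So $\gamma_n\in G_\lambda$ for large $n$, and the ends $\xi^\pm$ of $\lambda$ lie in $\E$. Beyond certain edges $e^\pm$, the line $\lambda$ is followed by lifts of products $P^\pm$ from our family. Take $n$ so large that $\sigma_n$ contains $e^\pm$, and that the parts of $P^\pm$ up to the corresponding slices lie in $\Int M_n$.

The element $\gamma_n$ represents a simple curve in both of these slices. By Lemma \ref{marking} it is not marked at one of the two ends, say $\xi^+$. So it crosses an element marked at $\xi^+$. By Lemma \ref{cross}, the path $\sigma_n$ follows $P^+$ from $e^+$ to its last edge, and the two elements still cross there. That edge carries the first slice of $P^+$ on $\partial M_n$. Hence $\partial B_n$ meets $A_n$, which is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{geometry}

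It remains to prove Theorem \ref{tree}.

\subsection{The condition is necessary}

\begin{thm}
If $M\in\MB$ is hyperbolizable, then \eqref{star} holds.
\end{thm}

\begin{proof}
Write $M=\bH/G$, so that the edges of $T$ are topological planes in $\bH$. Let $\gamma$ be peripheral at $\xi$, and let $(e_k)$ be a good ray to $\xi$.

\step{Claim:} For some $L$, the set $U=\{x\in\bH: d(x,\gamma x)\le L\}$ has points beyond every $e_m$.
\medskip

The element $\gamma$ is a power of a boundary element $\beta$ of $G_\xi$. Cut the surface under $e_k$ along the simple curve $\beta$. In $e_k$, consider the complementary region that is adjacent to the axis of $\beta$ on the side away from the slice; if the slice is an annulus, take either side. Its stabilizer $J_k$ satisfies $J_k\cap G_\xi=\langle\beta\rangle$.

Apply Lemma \ref{pleated} to $J_k$, with $y$ on the boundary geodesic of $\beta$ or, if $\beta$ is parabolic, on its horocycle of length one. By the collar lemma we can take $\epsilon$ independent of $k$. We obtain $x_k\in\bH$ and $a_k\in J_k\setminus\langle\beta\rangle$ with
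\[ d(x_k,\gamma x_k)\le L\qquad\text{and}\qquad d(x_k,a_kx_k)\le L, \]
where $L$ does not depend on $k$.

Fix $m$. By Lemma \ref{rays}(ii) there is $m'>m$ such that the planes $e_m$ and $e_{m'}$ are more than $L$ apart. Take $k>m'$ with $G_{e_{m'}}\cap G_{e_k}=G_\xi$. Then $a_k$ fixes $e_k$ but not $e_{m'}$. So, if $D$ is the side of $e_{m'}$ that does not contain $e_k$, we have $a_kD\cap D=\emptyset$. If $x_k$ were not beyond $e_m$, both $x_k$ and $a_kx_k$ would lie in $D$. This proves the Claim.

\medskip
Suppose that $\gamma$ is also peripheral at $\eta\ne\xi$, and choose $L$ that works for both ends. The set $U$ is a tube around a geodesic or a horoball. So $U/\langle\gamma\rangle$ is compact or has one end. By the Claim, $U$ meets every plane of the line from $\xi$ to $\eta$. Let $e$ be one of these planes. By Lemma \ref{rays}(ii), it separates $U/\langle\gamma\rangle$ into two unbounded parts.

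On the other hand, $(U\cap e)/\langle\gamma\rangle$ is compact. To see this, write $e=G_eK$ with $K$ compact. If $h\in G_e$ and $hK$ meets $U$, then $h^{-1}\gamma h$ moves a point of $K$ by at most $L$, and there are only finitely many such elements. The centralizer of $\gamma$ in $G_e$ is cyclic, so $h$ lies in one of finitely many cosets of $\langle\gamma\rangle$. Hence $U/\langle\gamma\rangle$ has at least two ends, a contradiction.
\end{proof}

\subsection{The condition is sufficient}
We now assume \eqref{star} and keep the notation of Section \ref{acyl}. A \emph{pants group} is the subgroup of $G$ carried by a pair of pants of some $F_j\setminus c_j$.

\subsubsection{A homotopy equivalent hyperbolic manifold}

\begin{prop}\label{limit}
There is a discrete faithful representation $\rho:G\to\PSL$ under which all marked elements are parabolic. Moreover, each pants group $H$ preserves an open half-space $D\subset\bH$ that is disjoint from its translates under $G\setminus H$.
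\end{prop}

\begin{proof}
Take $\rho_n\in D(M_n,A_n)$ from Theorem \ref{pared}(a). For $m\ge n$, the restriction of $\rho_m$ to $G_n$ lies in $D(M_n,A_n)$. By Proposition \ref{eventual} and Theorem \ref{pared}(b), the restrictions of the $\rho_m$ to any fixed $G_i$ are therefore bounded up to conjugation.

Conjugate and pass to a subsequence so that the $\rho_m$ converge on $G_1$. A limit of discrete faithful representations of a non-elementary group is discrete and faithful \cite{J76}, so the limit of $G_1$ has no fixed point at infinity. Hence the points that the generators of $\rho_m(G_1)$ move by a bounded amount stay in a bounded set. It follows that the conjugating elements needed for $G_i$ are bounded, so that the $\rho_m$ themselves are bounded on $G_i$.

A diagonal subsequence now converges to a representation $\rho$ of $G$ that is discrete and faithful on each $G_i$. It is discrete, because a non-elementary group whose two-generator subgroups are discrete is discrete \cite{J77}. Marked elements remain parabolic in the limit.

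For large $n$, the group $H$ is carried by a component of $\partial M_n\setminus A_n$. Thus $\rho_n(H)$ is a thrice-punctured sphere group, hence Fuchsian, and it is the stabilizer of a round component of the domain of discontinuity of $\rho_n$. The open half-space over this disk is disjoint from its translates under $G_n\setminus H$. Along a subsequence these half-spaces converge to the required $D$.
\end{proof}

Put $N=\bH/\rho(G)$, and let $f:M\to N$ be a homotopy equivalence inducing $\rho$.

\begin{lem}\label{exit}
If $K\subset N$ is compact and $i$ is large, then $f|_{\partial M_i}$ can be homotoped off $K$.
\end{lem}

\begin{proof}
Tori can be pushed far into their cusps, so consider $\cS$. Cut it along the copies of the $c_j$ in all the slices. Apart from annuli, there are two kinds of pieces: the pairs of pants of the $F_j$, and the components $R$ of $\cS\setminus\bigcup_jP_j$ with $\chi(R)<0$. All their boundary curves are parabolic in $N$.

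For a pair of pants, $D/\rho(H)$ embeds in $N$. We represent the pair of pants by the surface in $D/\rho(H)$ at distance $t$ from the boundary. This surface misses $K$ once $t$ is large.

Represent each $R$ as in Lemma \ref{pleated}(a). We claim that only finitely many of these surfaces meet $K$. Choose a compact set $\tilde K\subset\bH$ that projects onto $K$. The injectivity radius is bounded below on $K$, so Lemma \ref{pleated}(b) applies with a uniform $L$. Thus, if $R$ meets $K$, a conjugate of $\pi_1(R)$ contains a non-abelian group $J$ generated by elements that move a point of $\tilde K$ by at most $L$. There are only finitely many such groups $J$.

By Lemma \ref{cross}(iii), the fixed set of $J$ is a segment, a ray or a line. So all but finitely many of its planes meet a $J$-invariant lift of some $P_j$. By (S4), such a plane contains no $J$-invariant lift of a piece $R$, and each of the remaining planes contains at most one. This proves the claim.

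So, for all but finitely many components $S$ of $\cS$, every piece of $S$ has a representative that misses $K$. At the fixed points of the cutting curves, choose equivariantly horoballs whose images miss $K$. Truncate the lifted pieces inside these horoballs and join them there equivariantly by strips. The result is a map $S\to N\setminus K$ homotopic to $f|_S$.
\end{proof}

\subsubsection{From a homotopy equivalence to a homeomorphism}
Let $X$ be a compact connected submanifold of $M$ or $N$ with incompressible boundary. Since $G_i$ does not embed in a surface group, it fixes at most one vertex of the tree dual to $\partial X$. In topological terms:
\begin{itemize}
\item[($\dagger$)] a $\pi_1$-injective map $M_i\to X$ cannot be homotoped off $X$, and two such maps that are homotopic in the ambient manifold are homotopic in $X$.
\end{itemize}

\begin{lem}\label{engulf}
If $K\subset N$ is compact and $i$ is large, then $f|_{M_i}$ is homotopic to an embedding whose image contains $K$ in its interior.
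\end{lem}

\begin{proof}
We may assume that $K$ is connected and contains $f(M_1)$. Take $i$ as in Lemma \ref{exit}. Let $N_n=\bH/\rho(G_n)$, and let $f_n:M_n\to N_n$ be the lift of $f$. Any given compact connected polyhedron in $N$ that contains the base point lifts homeomorphically to $N_n$ for all large $n$.

The components of $A_n$ carry non-conjugate maximal parabolic subgroups, so they correspond to distinct cusps of $N_n$. By the relative core theorem \cite{McC}, the complement of these cusps has a compact core $Y'$ that meets the boundary of each cusp in a core annulus or torus. If $A'$ is the union of these annuli and tori, then $f_n$ is homotopic to a homotopy equivalence of pared manifolds $(M_n,A_n)\to(Y',A')$. By Proposition \ref{eventual} and Theorem \ref{pared}(c), the map $f_n|_{M_i}$ is homotopic to an embedding $\psi_n$ for all large $n$.

Homotope $f|_{\partial M_i}$ off $K$. For large $n$, lift to $N_n$ the union of $f(M_i)$, the track of this homotopy, and a neighbourhood of the new image that misses $K$. Apply Theorem \ref{fhs} in $N_n$ and project back. We obtain an embedding $\phi:\partial M_i\to N\setminus K$ homotopic to $f|_{\partial M_i}$. Its image is null-homologous mod $2$, so it bounds a compact submanifold $X\subset N$.

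Increase $n$ so that $X$ and the homotopy to $\phi$ lift as well. By Theorem \ref{wald}(b), we can isotope $\psi_n$ so that $\psi_n(\partial M_i)$ is the boundary of the lift of $X$. As $N_n$ is not compact, $\psi_n(M_i)$ is then equal to this lift. Projecting gives a homeomorphism $M_i\to X$ homotopic to $f|_{M_i}$.

By ($\dagger$), the set $f(M_1)\subset K$ meets $X$. Since $K$ is connected and misses $\partial X$, it lies in $\Int X$.
\end{proof}

\begin{thm}
If $M\in\MB$ satisfies \eqref{star}, then $M$ is homeomorphic to $N$.
\end{thm}

\begin{proof}
By Lemma \ref{engulf}, after passing to a subsequence of the exhaustion, there are embeddings $h_k:M_k\to N$ homotopic to $f|_{M_k}$ whose images form an exhaustion of $N$. By ($\dagger$), the embedding $h_{k+1}^{-1}h_k:M_k\to\Int M_{k+1}$ is homotopic to the inclusion. By Theorem \ref{wald}(b), after an isotopy it preserves $\partial M_k$, and hence $M_k$. By ($\dagger$) and Theorem \ref{wald}(c), it is then isotopic to the identity of $M_k$.

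So we can modify $h_2,h_3,\dots$ in turn, without changing their images, so that each extends the previous one. Their union is a homeomorphism $M\to N$.
\end{proof}

This completes the proof of Theorem \ref{tree}. Together with Theorem \ref{dictionary}, it gives Theorem \ref{main}.

\end{document}
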